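\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.88\linewidth}{\em #2}\end{equation}}

\begin{document}
\title{A short proof of the bound on face sizes of $4$-critical graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kr\'al' and Thomas proved that a $4$-critical graph drawn in a surface of Euler genus $g$ satisfies
$$\sum_{f}(|f|-4)\le\kappa(g+t+c-1),$$
where the sum is over its faces, $t$ counts its triangles, $c$ counts its $4$-cycles that bound no $2$-cell face, and $\kappa$ is an absolute constant. Their proof spans three papers. We give a short proof that uses no result from them. The theory of embedded graphs of girth five is replaced by a density bound for abstract $4$-critical graphs, and $4$-faces are removed by an induction on one additive quantity.
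\end{abstract}

\section{Introduction}

We study $3$-colorings of graphs that are drawn in a surface and have few triangles. The subject begins with a theorem of Gr\"otzsch~\cite{Gr}.

\begin{theorem}\label{thm:gr}
Planar graphs without triangles are $3$-colorable.
\end{theorem}

A graph is \emph{$4$-critical} if it has no $3$-coloring but each of its proper subgraphs has one. Thus the sphere carries no triangle-free $4$-critical graph. The projective plane carries infinitely many, and Gimbel and Thomassen~\cite{GT} found them all.

\begin{theorem}\label{thm:gt}
A triangle-free graph in the projective plane fails to be $3$-colorable exactly when it contains a copy of a non-bipartite quadrangulation of the projective plane.
\end{theorem}

For general surfaces, Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT4} showed that the obstructions stay close to quadrangulations. Our purpose is to give a simpler proof of their theorem.

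\begin{theorem}\label{thm:main}
For some constant $\kappa$ the following holds. If a $4$-critical graph $G$ is embedded in a surface of Euler genus $g$, has $t$ triangles, and has $c$ cycles of length four that do not bound a $2$-cell face, then
$$\sum_{f\text{ face of }G}(|f|-4)\le\kappa(g+t+c-1).$$
\end{theorem}

The original proof has three stages. Graphs of girth five in a disk are treated in~\cite{DKT2} by reducible configurations and discharging. The resulting inequality is carried to all surfaces in~\cite{DKT3}, and $4$-faces are added in~\cite{DKT4}. The first two stages take about a hundred pages. Thomassen~\cite{Th} and Postle~\cite{Po3} gave other treatments of girth five, which do not cover $4$-faces. We replace the first two stages by the following statement, in which no surface appears.

\begin{theorem}\label{thm:dense}
There exists $\eps>0$ such that, if $G$ is $4$-critical and some $\tau$ vertices meet all its cycles of length at most four, then
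$$3|E(G)|\ge(5+\eps)|V(G)|-2-3\tau/100.$$
\end{theorem}

This strengthens the bound of Kostochka and Yancey~\cite{KY1} when $\tau$ is small. An inequality of this form was announced by Postle (see~\cite[Section~6]{LP}). As far as we know his manuscript has not appeared, and we give a complete proof. It uses the potential method of~\cite{KY1}, from which we take the contraction of a colored subgraph, the addition of an edge between two of its attachments, and the reduction at two adjacent vertices of degree three. The shape of the potential and the use of small Ore graphs as exceptions follow Postle~\cite{Po5} and Liu and Postle~\cite{LP}. The proof is short because a minimal counterexample is huge compared with its number of short cycles. We can therefore discard all places where a reduction might fail, instead of analyzing them.

To remove a $4$-face we collapse it and pass to a critical subgraph, as in~\cite{DKT4}. We also borrow from that paper the flip of a non-facial $4$-cycle, the cut through a vertex that a face visits twice, and the postponement of faces next to a precolored vertex. The accounting is different. We use one quantity that is linear in the numbers of vertices, edges and $4$-faces, and one consequence of Euler's formula (Lemma~\ref{lem:add}). These take the place of the convex weights, covers and refinements of~\cite{DKT4}, and of its separate treatment of the disk and of non-cellular embeddings.

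The only coloring results that we quote are Theorems~\ref{thm:gr}, \ref{thm:gt}, \ref{thm:ky} and~\ref{thm:ext}. Theorem~\ref{thm:gt} is needed only when $g+t+c=1$. We make no attempt to obtain a reasonable value of $\kappa$.

Sections~\ref{sec:def} and~\ref{sec:aux} contain definitions and auxiliary results. In Section~\ref{sec:main} we state a precolored version of Theorem~\ref{thm:main} and deduce Theorem~\ref{thm:main} from it. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}, and the precolored version in Section~\ref{sec:maps}.

\section{Definitions}\label{sec:def}

A \emph{coloring} is a proper coloring with three colors. A cycle is \emph{short} if its length is at most four. Auxiliary graphs may have loops and parallel edges, which count as short cycles.

Let $H$ be a subgraph of a connected graph $G$, with $E(H)\ne E(G)$. We call $G$ \emph{$H$-critical} if for every edge $e\notin E(H)$, the graph $G-e$ has a coloring whose restriction to $V(H)$ does not extend to $G$. In that case the vertices outside $H$ have degree at least three, and no edge outside $H$ is parallel to another edge. Also, $G$ is $H'$-critical whenever $H\subseteq H'\subsetneq G$.

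To \emph{split} a vertex is to replace it by two vertices and distribute its edges between them. An \emph{Ore composition} of $G_1$ and $G_2$ is formed by deleting an edge $uv$ of $G_1$, splitting a vertex $z$ of $G_2$ into two non-isolated vertices, and identifying these with $u$ and $v$. The \emph{Ore graphs} are those built from copies of $K_4$ by Ore compositions. Put
$$\rho(G)=5|V(G)|-3|E(G)|,$$
so that $\rho(K_1)=5$, $\rho(K_2)=7$ and $\rho(K_3)=6$.

A \emph{repair} of $G$ deletes some vertices, at cost $3$ each, and splits some other vertices, at cost $2$ each, so that no short cycle remains. Let $\mu(G)$ be the least cost of a repair. This parameter is monotone under taking subgraphs and superadditive over vertex-disjoint subgraphs. Adding a vertex with any edges, or identifying two vertices, raises it by at most $3$. Adding an edge raises it by at most $2$: split the edge off one of its ends, or delete that end if it was already split.

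Surfaces are connected and have no boundary.\footnote{In~\cite{DKT4} a surface may have boundary circles, traced by cycles of $G$. Capping them with disks lowers the sum in Theorem~\ref{thm:main} by at most $t$ and raises none of $g,t,c$. That version therefore follows from ours with a larger $\kappa$.} A \emph{map} is a connected graph $G$ with a cellular embedding, in which some faces bounded by pairwise disjoint cycles are declared to be \emph{holes}, and some vertices not on these cycles are declared to be \emph{pins}. The boundaries of the holes are \emph{rings}, and holes no longer count as faces. Ring vertices and pins are \emph{roots}, and $H(G)$ is the subgraph formed by the rings and pins. The map is \emph{critical} if it is $H(G)$-critical.

A subgraph is \emph{free} if it has no ring vertex. A map is \emph{tame} if every free short cycle has length four and bounds a face. A disk in the surface is \emph{clean} if its interior meets no hole and contains no pin.

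Let $g,r,s$ be the Euler genus, the number of rings and the number of pins of a map $G$. Let $e$ count its non-ring edges, $v$ its non-root vertices, $q$ its faces of length four, and $q_0$ its rings of length four. With $\eps\le1/2$ as in Theorem~\ref{thm:dense}, define
\begin{align*}
h(G)&=21g+12r+9s-20, \qquad h^+(G)=\max\{h(G),0\},\\
\gamma_0(G)&=(3-\eps)e-(5-\eps)v-(1-\eps)(q-q_0),\\
\gamma(G)&=\gamma_0(G)+300\,h^+(G).
\end{align*}
A map is a \emph{disk} if $g=s=0$ and $r=1$, that is, if $h=-8$. A \emph{trivial} map consists of one ring and nothing else; it has $\gamma=0$. A \emph{quadrangulated hexagon} is a disk whose ring has length six and whose faces all have length four. By Euler's formula it has $\gamma=1+\eps$.

A \emph{submap} of $G$ is a connected subgraph $D$ that has a non-ring edge and contains every ring it meets. It inherits its rings and pins. We give it the cellular embedding determined by the induced rotations and edge signs, so its genus may be smaller than that of $G$.

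The components of the complement of $D$ in the surface of $G$, other than the holes of $D$, are the \emph{regions} of $D$. A region $F$ is the interior of a compact surface with $k_F\ge1$ boundary circles, each running along the boundary of one face of $D$. Cut $F$ out and cap these circles with new holes. The part of $G$ drawn in $F$ then becomes a map $G_F$. Its rings are the $k_F$ circles and the rings of $G$ inside $F$, and its pins are the pins of $G$ inside $F$. We call $F$ a \emph{disk region} if $G_F$ is a disk. Let $m(D)$ be the number of other regions, and let $k(D)=\sum_F(k_F-1)$.

\section{Auxiliary results}\label{sec:aux}

We need the bound of Kostochka and Yancey~\cite{KY1} and their description of its equality case~\cite{KY2}.

\begin{theorem}\label{thm:ky}
Every $4$-critical graph $G$ has $\rho(G)\le2$, with equality if and only if $G$ is an Ore graph.
\end{theorem}

Part (a) of the next theorem goes back to Gr\"otzsch~\cite{Gr}, and part (b) is due to Aksenov, Borodin and Glebov~\cite{ABG}. Both have short proofs in~\cite{BKLY}.

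\begin{theorem}\label{thm:ext}
Let $G$ be a triangle-free plane graph.
\begin{itemize}
\item[\rm(a)] Every coloring of a facial cycle of length at most five extends to $G$.
\item[\rm(b)] Every coloring of two non-adjacent vertices extends to $G$.
\end{itemize}
\end{theorem}

The following fact is from~\cite[Section~2]{LP}. We recall the proof.

\begin{lemma}\label{lem:tri}
If $X$ is a clique in an Ore graph $W$, then $W-X$ contains a triangle, unless $W=K_4$ and $|X|\ge2$.
\end{lemma}
\begin{proof}
Use induction, and let $W$ be a composition of $G_1$ and $G_2$, with $u,v,z$ as in the definition. If $X\subseteq V(G_1)$, take a triangle of $G_2-z$. Otherwise $X$ meets $V(G_1)$ in at most one of the non-adjacent vertices $u$ and $v$, say in a subset of $\{u\}$. Then take a triangle of $G_1-u$.
\end{proof}

\begin{lemma}\label{lem:rep}
If $W$ is an Ore composition of $G_1$ and $G_2$, then $\mu(W)\ge\mu(G_1)+\mu(G_2)-4$. An Ore graph with $3j+1$ vertices has $\mu\ge j+4$.
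\end{lemma}
\begin{proof}
Copy an optimal repair of $W$ to $G_1$ and to $G_2-z$. If it neither deletes nor splits $u$ or $v$, then split the edge $uv$ off $u$ in $G_1$, and split $z$ into $u$ and $v$ in $G_2$. Otherwise, say it deletes or splits $u$. Then delete $u$ in $G_1$, at extra cost at most $1$, and delete $z$ in $G_2$. In both cases we have repaired $G_1$ and $G_2$ at extra cost at most $4$.

Deleting one vertex of $K_4$ leaves a triangle. Splitting two leaves a subgraph with four vertices and at least four edges. Hence $\mu(K_4)\ge5$, and the second assertion follows by induction.
\end{proof}

We turn to maps.

\begin{lemma}\label{lem:low}
A critical tame map $G$ is a disk, or is a single edge joining two pins (so that $h(G)=-2$), or has $h(G)\ge\max\{1,s\}$. In particular, $h(G)\ge-8$.
\end{lemma}
\begin{proof}
If $G$ is not a disk, then $h(G)\ge\max\{1,s\}$ unless $g=r=0$ and $s\le2$. In that case $G$ is planar and triangle-free. By Theorems~\ref{thm:gr} and~\ref{thm:ext}(b), every coloring of the subgraph induced by the pins extends to $G$. So the only possible edge of $G$ joins two pins.
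\end{proof}

\begin{lemma}\label{lem:add}
Let $D$ be a submap of a critical tame map $G$, and write $m=m(D)$ and $k=k(D)$. Then $D$ is tame, and each $G_F$ is tame and either critical or trivial. Moreover, with sums over the regions $F$ of $D$,
\begin{align}
h(G)&=h(D)+\textstyle\sum h^+(G_F)+8m+30k,\label{eq:h}\\
\gamma(G)&\ge\gamma_0(D)+\textstyle\sum\gamma(G_F)+300\,(h(D)+8m+30k),\label{eq:any}\\
\gamma(G)&\ge\gamma(D)+\textstyle\sum\gamma(G_F)+300\,k\qquad\text{if }h(D)\ge-8.\label{eq:add}
\end{align}
\end{lemma}
\begin{proof}
Tameness is clearly inherited. For an edge $e$ drawn in $F$, take a coloring of $G-e$ that witnesses criticality. If its restriction to the roots of $G_F$ extended to $G_F$, then recoloring inside $F$ would color $G$ without changing any root. So $G_F$ is critical or trivial.

Euler's formula gives $g(G)=g(D)+\sum(g(G_F)+2k_F-2)$. Also $r(G)=r(D)+\sum(r(G_F)-k_F)$, and the number of pins is additive. Therefore
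$$h(G)=h(D)+\textstyle\sum\bigl(h(G_F)+8+30(k_F-1)\bigr).$$
Disk regions contribute zero, and all other regions have $h(G_F)>0$. This proves (\ref{eq:h}).

The quantities $e$, $v$ and $q-q_0$ are additive, because each face of $D$ corresponds to a ring of exactly one $G_F$. So $\gamma_0(G)=\gamma_0(D)+\sum\gamma_0(G_F)$, and (\ref{eq:any}) follows from (\ref{eq:h}). If $m=0$, then $k=0$ and $h(G)=h(D)$, so equality holds in (\ref{eq:add}). If $m\ge1$ and $h(D)\ge-8$, then $h(D)+8m\ge h^+(D)$, and (\ref{eq:add}) follows from (\ref{eq:any}).
\end{proof}

\section{The main result}\label{sec:main}

The statement that we prove by induction is the following.

\begin{theorem}\label{thm:maps}
Every critical tame map $G$ other than a quadrangulated hexagon has $\gamma(G)\ge2$.
\end{theorem}

Its proof occupies the next two sections. We first derive the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
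Let $n=|V(G)|$ and $E=|E(G)|$. By Euler's formula $G$ has at least $E-n+2-g$ faces, so
\begin{equation}\label{eq:euler}
\textstyle\sum_f(|f|-4)\le4n-2E+4g-8,
\end{equation}
with equality if the embedding is cellular.

Suppose that $g+t+c\le1$. A planar graph with at most one triangle is colorable: use Theorem~\ref{thm:gr}, or delete an edge of the triangle and use Theorem~\ref{thm:ext}(b). Hence $g=1$ and $t=c=0$. By Theorem~\ref{thm:gt} and criticality, $G$ is isomorphic to a quadrangulation of the projective plane. So $E=2n-2$, and the right side of (\ref{eq:euler}) is zero, as required.

It now suffices to bound the sum by $O(g+t+c)$. Pass to the cellular embedding with the same rotations and edge signs. This raises neither $g$ nor $c$, and by (\ref{eq:euler}) it lowers the sum by at most $4g$. So assume that the embedding is cellular, and let $q$ be the number of its $4$-faces.

Choose $r\le t+c$ vertices meeting all triangles and all non-facial $4$-cycles. At each of them attach a small triangle with two new vertices inside an incident face, and make it a ring. The resulting map is critical and tame. It has $E$ non-ring edges, $n-r$ non-root vertices and at least $q-r$ faces of length four, and $h^+\le21g+12r$. Theorem~\ref{thm:maps} gives
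$$(5-\eps)n-(3-\eps)E+(1-\eps)q\le O(g+r).$$
By Euler's formula the left side equals
$$\textstyle\sum_f(|f|-5+\eps)+(1-\eps)q+(5-\eps)(2-g).$$
Each face of length at least four contributes at least $\eps(|f|-4)$ to the first two terms. Each of the at most $2t$ triangular faces contributes at least $\eps(|f|-4)-2$. Hence $\eps\sum_f(|f|-4)\le O(g+t+c)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:dense}}\label{sec:dense}

Let $\eps>0$ be sufficiently small. Constants implicit in $O(\cdot)$ in this section do not depend on $\eps$. Put
$$p(G)=\rho(G)+\eps|V(G)|-\mu(G)/100,$$
and call an Ore graph \emph{exceptional} if it has at most $300$ vertices. Since $\mu\le3\tau$, Theorem~\ref{thm:dense} follows from the next lemma.

\begin{lemma}\label{lem:pot}
Every $4$-critical graph $G$ has $p(G)\le2$, and $p(G)\le3/2$ unless $G$ is exceptional.
\end{lemma}

We use one construction repeatedly. Let $R$ be a proper induced subgraph of a connected graph $J$, and let $\psi$ be a coloring of $R$. The \emph{attachments} of $R$ are its vertices with a neighbor outside $R$. Form $J/\psi$ by deleting the edges of $R$ and its other vertices, identifying attachments of equal color, and turning the resulting set $X$ of at most three vertices into a clique. Parallel edges are kept. If $\psi$ does not extend to $J$, then $J/\psi$ is not colorable.

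\begin{proof}[Proof of Lemma~\ref{lem:pot}]
By Lemma~\ref{lem:rep}, an Ore graph with $3j+1$ vertices has $p\le2-j/200$, so the lemma holds for Ore graphs. Let $G$ be a counterexample with the least number $n$ of vertices. Then $p(G)>3/2$, and $\rho(G)\le1$ by Theorem~\ref{thm:ky}. Writing $N=2-\rho(G)+\mu(G)\ge1$, we obtain
\begin{equation}\label{eq:huge}
n>N/(100\eps).
\end{equation}
The vertices deleted or split in an optimal repair form a set $Z$ that meets all short cycles, and $|Z|\le N$.

\claim{cl:col}{Let $J$ be a $4$-critical graph with at most $n$ vertices, and let $\psi$ be a coloring of a proper induced subgraph $R$ with at least four vertices. Then $p(J)\le p(R)-2.91$. If $p(J)>1.4$ and $p(R)\le5.6$, then $J/\psi$ is $4$-critical and
$p(J)\le p(R)+p(J/\psi)-\rho(K_{|X|})+0.09$.}
\begin{proof}
Let $W$ be a $4$-critical subgraph of $J/\psi$. It has fewer than $n$ vertices, so $p(W)\le2$. It contains $j\ge1$ vertices of $X$, since $J-V(R)$ is colorable. Let $R'$ be the subgraph of $J$ induced by $V(R)\cup(V(W)\setminus X)$. Counting vertices and edges, and using $\mu(R')\ge\mu(R)+\mu(W)-9$, we get
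$$p(R')\le p(R)+p(W)-\rho(K_j)+0.09\le p(R)-2.91.$$
Repeating this until we reach $J$ proves the first assertion.

If $W\ne J/\psi$, then either $R'\ne J$, or the count missed an edge. In both cases $p(J)\le p(R)-5.82$, which is impossible under the hypotheses of the second assertion. So $W=J/\psi$ and $R'=J$.
\end{proof}

\claim{cl:six}{Every subgraph of $G$ with at least $2$ and at most $301$ vertices has $\rho\ge6$.}
\begin{proof}
Otherwise take an induced subgraph $R$ violating this with as few vertices as possible. It has at least four vertices, it is proper by (\ref{eq:huge}), and $p(R)<5.1$. Apply (\ref{cl:col}) to any coloring $\psi$ of $R$. Since $p(G)>3/2$, we must have $|X|=1$ and $\rho(R)=5$.

Thus $\rho(G/\psi)=\rho(G)\le1$, and so $p(G/\psi)\le3/2<p(G)$. As $300\eps<1/100$, this forces $\mu(G)\le\mu(G/\psi)$. Hence
$$\mu(R)+\mu(G-V(R))\le\mu(G)\le\mu(G/\psi)\le\mu(G-V(R))+3,$$
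and $\mu(R)\le3$.

Since $G$ is $2$-connected, $R$ has two attachments $u$ and $v$. They agree in every coloring of $R$, so $R+uv$ has a $4$-critical subgraph $W$ containing $uv$. We have $\rho(W-uv)\le5$, so the choice of $R$ gives $R=W-uv$ and $\rho(W)=2$. Thus $W$ is an Ore graph with $\mu(W)\le5$, and $W=K_4$ by Lemma~\ref{lem:rep}. Then $u$ and $v$ are the only attachments, and $G$ is an Ore composition of $K_4$ and $G/\psi$. Lemma~\ref{lem:rep} gives $\mu(G)>\mu(G/\psi)$, a contradiction.
\end{proof}

A \emph{pocket} of a graph $J$ is a connected induced subgraph with fewer than $300$ vertices, all of degree less than $300$ in $J$, that is a single vertex or contains a triangle. By (\ref{cl:six}), the next claim applies to $J=G$.

\claim{cl:pocket}{Let $J$ and $R$ be as in {\rm(\ref{cl:col})}, with $p(J)>1.4$ and $p(R)\le5.6$. Suppose that $J$ contains no exceptional graph minus an edge. Then $R$ has an induced subgraph $R_0$ with at least four vertices such that $p(R_0)\le5.6$ and $J-V(R_0)$ is a pocket.}
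\begin{proof}
If some coloring $\psi$ of $R$ has $|X|\ge2$, let $R_0=R$. By (\ref{cl:col}), $|X|=3$ and $J/\psi$ is exceptional.

Otherwise, for two attachments $u$ and $v$, the graph $R+uv$ has a $4$-critical subgraph $W$ containing $uv$. By hypothesis $W$ is not exceptional. So the subgraph $R_0$ of $J$ induced by $V(W)$ has $p(R_0)\le1.5+3+0.02$. Let $\psi$ be any coloring of $R_0$. By (\ref{cl:col}), $|X|=1$ and $J/\psi$ is exceptional.

In both cases $J-V(R_0)=(J/\psi)-X$. This graph is connected, since a clique cannot separate a $4$-critical graph. It is a pocket by Lemma~\ref{lem:tri}.
\end{proof}

We now describe the reduction. Let $J$ be $4$-critical with at most $n$ vertices. Let $x$ and $y$ be adjacent vertices of degree three, and suppose that the other neighbors $a$ and $b$ of $x$ are non-adjacent. Form $J_{xy}$ by deleting $x$ and $y$ and identifying $a$ with $b$. A coloring of $J_{xy}$ would extend first to $y$ and then to $x$. So $J_{xy}$ has a $4$-critical subgraph $W$. It uses edges at both $a$ and $b$, since it cannot be a proper subgraph of $J$.

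Undoing the identification turns $W$ into a subgraph $B$ of $J$ with $\rho(B)=\rho(W)+5$. Let $R$ be the subgraph of $J$ induced by $V(B)\cup\{x\}$. It has two more vertices and at least two more edges than $W$, so
\begin{equation}\label{eq:red}
p(R)\le p(W)+4+2\eps+0.03<5.6\quad\text{if $W$ is not exceptional.}
\end{equation}

Let $L$ be the set of vertices of degree three in $G$ that are not in $Z$ and have no neighbor in $Z$. No vertex of $L$ lies in a triangle.

\claim{cl:few}{Only $O(N)$ vertices of $L$ have two or more neighbors in $L$.}
\begin{proof}
A pocket that contains a triangle meets $Z$. Pockets are connected and have bounded size and degrees, so only $O(N)$ vertices lie in such pockets. Consider a path $xyx'$ in $L$ where $y$ is not one of these vertices.

Apply the reduction to $G_{xy}$. The vertex $x'$ has degree two there, so $R$ avoids both $y$ and $x'$. By (\ref{cl:pocket}), (\ref{eq:red}) and the choice of $y$, the graph $W$ is exceptional. Hence $\rho(B)=7$, and $B$ has at most $301$ vertices and avoids $x,y,x'$.

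Moreover, $B$ contains at least two vertices of $Z$. Otherwise $W$ could be repaired with at most one deletion and one split, and so $W=K_4$ by Lemma~\ref{lem:rep}. Then $B$ would contain $K_4$ minus an edge, contrary to (\ref{cl:six}). In the same way $G_{x'y}$ yields a subgraph $B'$.

Start with $M=G[Z]$. As long as some such path $xyx'$ is disjoint from $M$, add $B$, $B'$ and the path to $M$, and take the induced subgraph. By (\ref{cl:six}), adding $B$ changes $\rho(M)$ by $\rho(B)-\rho(B\cap M)\le1$, and likewise for $B'$. The path then brings three vertices and at least six edges. So each step lowers $\rho(M)$ by at least $1$ and adds at most $605$ vertices. After $j\ge1$ steps, (\ref{cl:col}) gives
$$0<p(G)\le p(M)\le5|Z|-j+\eps(|Z|+605j).$$
So the process stops with $|V(M)|=O(N)$. Every path under consideration then meets $M$ in a vertex of degree three, and the claim follows.
\end{proof}

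Call a vertex outside $Z$ \emph{regular} if it is in $L$ and has exactly one neighbor in $L$, or if it has degree four and all its neighbors are in $L$.

\claim{cl:ball}{There is a vertex $o$ of degree four such that all vertices within distance $400$ of $o$ are regular.}
\begin{proof}
Give each $u\notin Z$ the charge $6\deg(u)+6\,|N_G(u)\cap Z|-20$, where $N_G(u)$ is its set of neighbors. The total is at most $20|Z|-4\rho(G)\le O(N)$. Let each vertex outside $L\cup Z$ send $1$ to each of its neighbors in $L$.

A vertex of $L$ with $i$ neighbors in $L$ ends with charge $1-i$. A vertex $u\notin L\cup Z$ ends with at least $5\deg(u)+7\,|N_G(u)\cap Z|-20$. So regular vertices end with $0$, and the vertices counted in (\ref{cl:few}) end with at least $-2$. Every other $u\notin Z$ ends with at least $\deg(u)/4$.

Hence the degrees of the irregular vertices outside $Z$ sum to $O(N)$. Regular vertices have degree at most four and no neighbor in $Z$. So only $O(N)$ vertices are within distance $401$ of $Z$ or of an irregular vertex. By (\ref{eq:huge}) some vertex is not. That vertex or one of its neighbors can serve as $o$.
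\end{proof}

The ball of radius $400$ around $o$ contains no short cycle, and its vertices of degree four are pairwise non-adjacent. Let $y$ and $y'$ be two neighbors of $o$, and let $x$ and $x'$ be their respective neighbors in $L$. We reduce twice: the first reduction lowers the degree of $o$ to three, and the second lowers it to two.

Apply the reduction to $G'=G_{xy}$, and let $z$ be the identified vertex. The graph $W$ is not exceptional. Otherwise it would come from the ball, and splitting $z$ would repair it at cost $2$, contrary to Lemma~\ref{lem:rep}. By (\ref{cl:pocket}) and (\ref{eq:red}), $G-V(R)$ lies in a pocket containing $y$. This pocket lies in the ball, so it is the single vertex $y$, and $W$ spans $G'$. If $W$ missed an edge of $G'$, then $p(R)<2.6$, contrary to (\ref{cl:col}). Hence $G'=W$ is $4$-critical, and
$$p(G')\ge p(G)-3\eps-0.03>1.4.$$

Suppose that $G'$ contains an exceptional graph minus an edge. By (\ref{cl:six}) this subgraph contains $z$, so it comes from the ball and can be repaired by splitting $z$. The exceptional graph then has $\mu\le4$, which is impossible. So (\ref{cl:pocket}) applies to $G'$.

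Now apply the reduction to $G'_{x'y'}$, obtaining $W'$ and $R'$. Again $W'$ is not exceptional, as otherwise two splits or one deletion would repair it. Since $o$ has degree two in $G'_{x'y'}$, the subgraph $R'$ avoids $o$ and $y'$. By (\ref{cl:pocket}), it has an induced subgraph $R_0$ with at least four vertices and $p(R_0)\le5.6$ whose complement in $G'$ is a pocket.

That pocket contains $o$ and $y'$, hence a triangle. It comes from the ball, so the triangle passes through $z$. Therefore $R_0$ avoids $z$, and it is an induced subgraph of $G$ avoiding $x$ and $y$. Applying (\ref{cl:pocket}) to $G$ and $R_0$ gives a pocket of $G$ that contains $x$ and $y$. So the ball contains a triangle, a contradiction.
\end{proof}

We will use Theorem~\ref{thm:dense} in the following form.

\begin{corollary}\label{cor:five}
Let $G$ be $H$-critical, where $H$ has at least one vertex and $G-V(H)$ has no short cycle. Then
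$$(3-\eps)\,|E(G)\setminus E(H)|-(5-\eps)\,|V(G)\setminus V(H)|\ge2.$$
\end{corollary}
\begin{proof}
By induction it suffices to enlarge $H$ within $G$ by $e$ edges and $v$ vertices with $(3-\eps)e-(5-\eps)v\ge2$. If $H$ is not induced, add one edge.

Otherwise some edge joins $V(H)$ to the rest of $G$. Deleting it shows that $G-V(H)$ is colorable. Take a coloring $\psi$ of $H$ that does not extend to $G$, and a $4$-critical subgraph $W$ of $G/\psi$. Then $W$ meets $X$, and $X$ meets all short cycles of $W$. Add to $H$ the $v$ vertices of $W$ outside $X$ and the $e$ edges of $W$ incident with them. Theorem~\ref{thm:dense} with $\tau\le3$ gives
$$3e-5v\ge5-\rho(W)\ge2.9+\eps v.$$
Hence $(3-\eps)e-(5-\eps)v=(1-\eps/3)(3e-5v)-2\eps v/3\ge2$.
\end{proof}

\section{The proof of Theorem~\ref{thm:maps}}\label{sec:maps}

Here is the idea. Collapsing a $4$-face does not change $\gamma$. A critical subgraph of the collapsed map may omit the two vertices of the face that were not identified, and restoring each of them costs at most $2$. But each has a further edge in $G$, so by induction the region containing that edge repays the cost. The term $h^+$ pays for the cases in which the topology interferes.

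\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Let $G$ be a counterexample with as few non-ring edges as possible. So $\gamma(G)<2$, and $G$ is neither a quadrangulated hexagon nor a single edge joining two pins. For every submap $D$, the theorem holds for the maps $G_F$. Thus $\gamma(G_F)\ge0$, and $\gamma(G_F)\ge1+\eps$ unless $G_F$ is trivial. By (\ref{eq:add}) and Lemma~\ref{lem:low} we have the following.

\claim{cl:sub}{A submap $D$ with $h(D)\ge-8$ has $\gamma(D)<2$, and $\gamma(D)<1-\eps$ if $D\ne G$. In particular, no proper submap is critical.}

Call a submap \emph{small} if it has at most $54$ non-ring edges.

\claim{cl:small}{A small submap $D$ has genus zero, $k(D)=0$ and $m(D)\le2$. It contains at most one component of $H(G)$, and $m(D)=1$ if it contains a pin.}
\begin{proof}
In $D$ we have $v\le e+1$ and $q\le2e$, so $\gamma_0(D)\ge-5e-5\ge-275$. By (\ref{eq:any}), $h(D)+8m(D)+30k(D)\le0$. This gives the first sentence, and shows that $D$ contains either one ring and no pin, or no ring and at most two pins.

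If $D$ contains a pin, then $h(D)\in\{-11,-2\}$. Here $m(D)=0$ would give $h(G)=h(D)$ by (\ref{eq:h}), which Lemma~\ref{lem:low} excludes. So $m(D)=1$ and $h(D)=-11$.
\end{proof}

In particular, distinct components of $H(G)$ are at distance greater than $54$.

\claim{cl:chord}{No non-ring edge has both ends at roots, and no non-root vertex has two neighbors that are roots.}
\begin{proof}
Otherwise a ring together with a path of length one or two forms a small submap $D$. It is a disk with two faces.

If the path has length one, then $\gamma(D)=3-\eps-(1-\eps)(q-q_0)$. So $\gamma(D)\ge2$, or $D$ is a quadrangulated hexagon and $D\ne G$. Both contradict (\ref{cl:sub}).

If the path has length two, then $D\ne G$, as its middle vertex has degree at least three in $G$. Here $\gamma(D)=(1-\eps)(1-q+q_0)\ge0$, because $q=2$ implies $q_0=1$. By (\ref{cl:sub}), $\gamma(D)=0$, so $D$ has a $4$-face. By (\ref{eq:add}), one region of $D$ is a face of $G$ and the other is a quadrangulated hexagon. Then $G$ is a quadrangulated hexagon, a contradiction.
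\end{proof}

So $G$ has no loops, and parallel edges occur only as rings of length two. Its vertices of degree one are pins, and these are far from other roots. It follows that each $4$-face is bounded by a cycle. Theorem~\ref{thm:ext}(a) and criticality give the following.

\claim{cl:clean}{If a free cycle of length at most five bounds a clean disk, then that disk is a face.}

Let $Q=v_1v_2v_3v_4$ be a $4$-face with free boundary. Let $P$ be a free path of length at most four from $v_1$ to $v_3$ that avoids $v_2$ and $v_4$. Close $P$ by an arc across $Q$. If the resulting curve bounds no clean disk, we say that $P$ \emph{blocks} $v_1v_3$. Blocking of $v_2v_4$ is defined in the same way.

Suppose that a $4$-face $Q$ contains a pin $y$ or a neighbor of $y$. Then its boundary is free and $y$ is unique. Label $Q$ so that $v_2=y$ if $y$ is on $Q$, and $v_2$ is adjacent to $y$ otherwise. If some path blocks $v_1v_3$, we say that $Q$ is \emph{frozen at $y$}, with \emph{anchor} $v_2$.

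\claim{cl:choice}{A $4$-face $Q$ that is not frozen can be labeled so that $v_3$ is not a root, neither $v_1$ nor $v_3$ is a pin or is adjacent to a pin outside $Q$, and one of the following holds.
\begin{itemize}
\item[\rm(i)] $v_1$ is a ring vertex.
\item[\rm(ii)] The boundary of $Q$ is free and no path blocks $v_1v_3$.
\item[\rm(iii)] There are paths $v_1u_1wu_3v_3$ and $v_2u_2wu_4v_4$ that form, with the boundary of $Q$, a free subdivided wheel of genus zero. The cycles $v_2v_3u_3wu_2$ and $v_4v_1u_1wu_4$ bound faces. For $i=1,3$, the only non-ring common neighbor of $v_i$ and $w$ is $u_i$. No path other than $v_1u_1wu_3v_3$ blocks $v_1v_3$.
\end{itemize}}
\begin{proof}
If $Q$ has a ring vertex, call it $v_1$. If $v_3$ were a root, then by (\ref{cl:chord}) all edges of $Q$ would be ring edges and $G$ would be trivial. So (i) holds. If $Q$ contains a pin or a neighbor of one, then (ii) holds with the labeling above, because $G$ has no free triangle.

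In the remaining case we may assume that paths $P_1$ and $P_2$ block $v_1v_3$ and $v_2v_4$, respectively. Their union $Y$ with the boundary of $Q$ is small, so it has genus zero. Hence $P_1$ and $P_2$ have a common vertex $w$.

Suppose that $w$ follows $v_1$ on $P_1$. As there is no free triangle, $P_2$ has length four and $w$ is its middle vertex. The two halves of $P_2$ form $4$-cycles with $v_1$, and these bound faces. Together with half of $Q$ they form a clean disk, so $P_2$ does not block, a contradiction. By symmetry, $P_1=v_1u_1wu_3v_3$ and $P_2=v_2u_2wu_4v_4$, and $w$ is their only common vertex.

Thus $Y$ is a subdivided wheel whose faces are $Q$ and four pentagons. No vertex of $Y$ other than $w$ can be a pin. Since both paths block, each side of each of the two closed curves contains a region that is not a disk region. As $m(Y)\le2$, these regions correspond to two opposite pentagons. The other two pentagons bound faces by (\ref{cl:clean}), and we relabel so that they are the ones named in (iii).

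Another non-ring common neighbor of $v_1$ and $w$ would put $v_1u_1w$ on a $4$-face as well as on a $5$-face. Then the non-root vertex $u_1$ would have degree two, which is impossible. The same holds for $v_3$ and $u_3$. Finally, the argument above shows that every path blocking $v_1v_3$ has length four and middle vertex $w$, so it equals $P_1$.
\end{proof}

\claim{cl:frozen}{Every $4$-face of $G$ is frozen.}
\begin{proof}
Suppose that $Q$ is not frozen, and label it as in (\ref{cl:choice}). Form a map $G'$ by identifying $v_1$ and $v_3$ across $Q$ to a vertex $z$, and merging the edges of $Q$ in pairs to edges $zv_2$ and $zv_4$. Every coloring of $G'$ gives one of $G$.

Fix a coloring $\varphi$ of $H(G)$ that does not extend to $G$. Take a minimal subgraph of $G'$ that contains $H(G)$ and to which $\varphi$ does not extend. Exactly one of its components has non-ring edges. This component is a critical submap $W$ of $G'$, with fewer non-ring edges than $G$. By (\ref{cl:sub}), $W$ is not a subgraph of $G$, even after renaming $z$ as $v_1$ or $v_3$. In particular $z\in V(W)$.

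\medskip\noindent\emph{Step 1: $h(W)\ge-8$, and either $\gamma(W)\ge2$ or $W$ is a quadrangulated hexagon.}

If $W$ is tame, this holds by induction and Lemma~\ref{lem:low}. A free short cycle of $W$ that comes from a cycle of $G$ bounds a face. Any other one comes from a free path $P$ of length at most four from $v_1$ to $v_3$ that avoids $v_2$ and $v_4$. This cannot happen in case (i).

Suppose that $P$ does not block. Its closed curve bounds a clean disk containing, say, $v_2$. Adding $Q$ gives a clean disk bounded by $P$ and $v_1v_4v_3$, with $v_2$ inside, so $P$ has length four by (\ref{cl:clean}). Since the only possible blocking path also has length four, $W$ has no free cycle of length less than four. In $G'$ the path $P$ becomes a $4$-cycle bounding a clean disk. By Theorem~\ref{thm:ext}(a) and the criticality of $W$, this cycle bounds a face of $W$.

So $W$ is tame unless (iii) holds and $C=zu_1wu_3$ is a non-facial cycle of $W$. In that case $C$ is two-sided. By (iii), the paths $zu_1w$ and $zu_3w$ lie on faces of $W$ on opposite sides of $C$. In each of these faces draw an arc from $z$ to $w$ close to the path. Cut the surface along the closed curve formed by the two arcs, and reglue it by a reflection that fixes $z$ and $w$.

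The two thin strips between the arcs and $C$ join to form a face bounded by $C$, and the remainders of the old faces join each other. Let $\widetilde W$ be the resulting map, made cellular if necessary. Its genus is at most that of $W$. It has at least as many $4$-faces as $W$, since two old $4$-faces are replaced by two new ones. It is tame, because by (iii) no other free $4$-cycle has $z$ and $w$ as opposite vertices.

Hence $h(W)\ge h(\widetilde W)\ge-8$ and $\gamma(W)\ge\gamma(\widetilde W)$. If $\gamma(W)<2$, then $\widetilde W$ is a quadrangulated hexagon by induction, and $W$ has the same genus and the same number of $4$-faces. So $W$ is a quadrangulated hexagon too.

\medskip\noindent\emph{Step 2: returning to $G$.}

Call $v_i$, for $i\in\{2,4\}$, \emph{loose} if it is neither a root nor a vertex of $W$. First add to $W$ the missing edges $zv_i$ with $v_i$ not loose, obtaining $W_1$. Each such edge raises $\gamma$ by at least $3-\eps-2(1-\eps)=1+\eps$. No face of $W_1$ has length two, since $W_1$ is neither a single edge nor a single ring, and its only parallel edges form rings.

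Next add the pendant edges $zv_i$ with $v_i$ loose. Each lowers $\gamma$ by $1+\eps$ if it is drawn in a $4$-face, and by $2$ otherwise. Finally reopen $Q$, obtaining a submap $R$ of $G$. This adds one non-root vertex, two non-ring edges and one $4$-face, so it leaves $\gamma$ unchanged. Note that $h(R)\ge h(W)\ge-8$.

A loose vertex $v_i$ has degree two in $R$. So its other edges lie in a single region $F_i$ of $R$, and $G_{F_i}$ is not trivial. Suppose that we did not add two pendant edges in the same face of $W_1$. If both vertices are loose and $F_2=F_4$, then $k(R)\ge1$, and (\ref{eq:add}) gives $\gamma(G)\ge2$, a contradiction.

Otherwise, each $\gamma(G_{F_i})$ is at least the amount lost at $v_i$. Indeed, it is at least $2$ unless $G_{F_i}$ is a quadrangulated hexagon, and then the pendant edge was drawn in a $4$-face. So (\ref{eq:add}) gives $\gamma(G)\ge\gamma(W_1)\ge\gamma(W)$. As $\gamma(G)<2$, Step~1 shows that $W$ is a quadrangulated hexagon. The same inequality then shows that $W_1=W$, that each $G_{F_i}$ is a quadrangulated hexagon, and that all other regions are faces. Thus $G$ is a quadrangulated hexagon, a contradiction.

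\medskip\noindent\emph{Step 3: both $v_2$ and $v_4$ are loose, and they are drawn in the same face of $W$.}

Split $z$ back into $v_1$ and $v_3$. This turns $W$ into a subgraph of $G$ in which neither vertex is isolated. Declare $v_3$ a pin, and also $v_1$ unless it is a ring vertex. We obtain one map $R_1$, or two maps $R_1\ni v_1$ and $R_2\ni v_3$.

These maps are tame. Each is trivial or critical, as witnessed by the colorings of the graphs $W-e$ that extend $\varphi$. So $\gamma(R_i)\ge0$ by induction. Only $z$ and one face have changed, so $\gamma_0(W)\ge\sum\gamma_0(R_i)-6$. We claim that $h^+(W)>\sum h^+(R_i)$.

We split $z$ at two corners of one face. If one map results, Euler's formula shows that the genus has dropped. Then $h(W)\ge1$ and $h(R_1)\le h(W)-21+18$, which proves the claim.

If two maps result, their genera add up to that of $W$. By (\ref{cl:choice}), neither is a single edge joining two pins. So by Lemma~\ref{lem:low}, a map containing a new pin has $h\ge1$. If $v_1$ is a new pin, then $h(R_1)+h(R_2)=h(W)+18-20$. If $v_1$ is a ring vertex, then $h(R_1)+h(R_2)=h(W)+9-20$ and $h^+(R_1)\le h(R_1)+8$. The claim follows in both cases.

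Thus $\gamma(R)\ge\gamma(W)-4\ge300-10$, contrary to (\ref{cl:sub}).
\end{proof}

It remains to enclose the frozen faces in a few disks and apply Corollary~\ref{cor:five} outside them. Let $Q$ be frozen at $y$, with blocking path $P$. Let $D_Q$ consist of the boundary of $Q$, the path $P$, and the edge from $y$ to the anchor if these are distinct. It has at most nine edges.

By (\ref{cl:small}), $D_Q$ has genus zero and all but one of its regions are disk regions. So the curve obtained by closing $P$ across $Q$ bounds a disk $\Delta_Q$ with no hole and no pin other than $y$. Since $P$ blocks, $y$ is in the interior of $\Delta_Q$. So is the anchor, which is not on the curve and is equal or adjacent to $y$.

For each pin $y$ with a frozen face, fix one such face $Q_0$. Every anchor of a face frozen at $y$ lies in $\Delta_{Q_0}$, and at most five of them lie on its boundary. For each of those, choose a face frozen at $y$ with that anchor. Let $D_y$ be the union of the at most six graphs $D_Q$ for the chosen faces, including $Q_0$. It is a small submap.

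Every face frozen at $y$ has its anchor in the interior of one of the chosen disks $\Delta_Q$, so it lies in a disk region of $D_y$. Pins are far apart, so the graphs $D_y$ are pairwise disjoint, and so are their disk regions.

Let $H'$ consist of $H(G)$, the graphs $D_y$, and everything drawn in their disk regions. By (\ref{cl:frozen}), $H'$ contains all $4$-faces, so $G-V(H')$ has no short cycle. For each $y$, the vertices, edges and faces in $D_y$ and its disk regions contribute to $\gamma_0(G)$ at least
$$\gamma_0(D_y)+\sum_{F\text{ disk region of }D_y}\gamma(G_F)\ge-275.$$
If $H'$ is neither null nor all of $G$, the rest of $G$ contributes at least $2$ by Corollary~\ref{cor:five}.

If $G$ has a frozen face, then $h(G)\ge s\ge1$ by Lemma~\ref{lem:low}, and $\gamma(G)\ge300s-275s\ge2$. If $G$ has roots but no frozen face, then $H'=H(G)$ and $\gamma(G)\ge\gamma_0(G)\ge2$. If $G$ has no roots, then it has no $4$-faces, and $h(G)\ge1$. Corollary~\ref{cor:five}, with $H$ a single vertex, gives $\gamma(G)\ge2-5+300$. Each case contradicts $\gamma(G)<2$, and the proof is complete.
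\end{proof}

\end{document}
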